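\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rp}{\overline{\mathbb R}{}^n_+}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Exact continuity conditions for Green operators]{Exact continuity conditions for the Boutet de Monvel calculus in Besov-type and Triebel--Lizorkin-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A necessary and sufficient condition is given for a polyhomogeneous Green operator to be bounded in the spaces $B^{s,\tau}_{p,q}$ and $F^{s,\tau}_{p,q}$ over a smooth bounded domain, for all $s\in\R$, $0<p,q\le\infty$ and $0\le\tau\le1/p$. An elliptic Green operator is shown to be Fredholm whenever it is bounded, with kernel and smooth range complements independent of the space.

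For $\tau=0$ this settles the borderline cases left open in Johnsen's extension of the calculus to $B^s_{p,q}$ and $F^s_{p,q}$. For $\tau>0$ it adds $F^s_{\infty,q}$, $bmo$ and the Sobolev--Morrey spaces, among others.
\end{abstract}
\maketitle

\section{Summary}

Let $\Omega\subset\R^n$, $n\ge2$, be bounded and open with $C^\infty$ boundary $\Gamma$. The questions in this article are illustrated by the problem
\begin{equation}\label{model}
 -\Delta u=f\ \text{ in }\Omega,\qquad \gamma_0u+S\gamma_1u=\varphi\ \text{ on }\Gamma,
\end{equation}
where $S\ne0$ is a pseudo-differential operator of order at most $-2$. Its principal part is the Dirichlet problem, but it contains the normal derivative $\gamma_1u$. Johnsen \cite{J1} proved that such a problem is Fredholm in $B^s_{p,q}$ and $F^s_{p,q}$ when $s>2+\max(\frac1p-1,\frac np-n)$, and that continuity fails under the opposite strict inequality. The case of equality was left open \cite[Rem.~4.12]{J1}, and so were the spaces $F^s_{\infty,q}$.

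Two topics are treated here, for the whole calculus of Boutet de Monvel \cite{BM}:
\begin{itemize}
\item[(I)] continuity and Fredholm properties in the larger scales $B^{s,\tau}_{p,q}$ and $F^{s,\tau}_{p,q}$;
\item[(II)] the exact set of parameters for which a given operator has these properties, with all borderlines included.
\end{itemize}
The results are stated in this section. Section~2 concerns the spaces, and Sections~3 and~4 the operators on the half-space. The main theorems are deduced in Section~5, and Section~6 returns to examples.

\subsection*{On the spaces}
Throughout $A\in\{B,F\}$, $0<p,q\le\infty$ (with $p<\infty$ if $A=F$) and $0\le\tau\le1/p$. The spaces $A^{s,\tau}_{p,q}$ include the following, cf.\ \cite{YSY} and \cite[Sect.~2]{HT}:
\begin{itemize}
\item $A^{s,0}_{p,q}=A^s_{p,q}$, the spaces of \cite{J1};
\item $F^{s,1/p}_{p,q}=F^s_{\infty,q}$, in particular $bmo=F^0_{\infty,2}$;
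\item the Sobolev--Morrey spaces $F^{s,\tau}_{p,2}$, for $1<p<\infty$ and $\tau<1/p$.
\end{itemize}
Larger $\tau$ give nothing new, since $A^{s,\tau}_{p,q}=B^{s+n\tau-n/p}_{\infty,\infty}$ for $\tau>1/p$. Set
\[
 m=n-1,\qquad \theta=n\tau,\qquad \alpha=p\theta/m,\qquad
 o=\begin{cases}q&\text{if }A=B,\\ p&\text{if }A=F,\end{cases}
\]
with $\alpha=0$ when $\tau=0$. The spaces in dimensions $n$ and $m$ are abbreviated to
\[
 X^s=A^{s,\tau}_{p,q},\qquad Y^t=B^{t,\theta/m}_{p,o},\qquad
 \bX^s=X^s(\overline\Omega)\oplus Y^{s-1/p}(\Gamma).
\]
The elements of $\bX^s$ may be sections of smooth vector bundles, which are suppressed in the notation. Two thresholds enter the results:
\[
 \sigma_1=m\bigl(\tfrac1p-1\bigr)_+,\qquad
 \sigma_0=\begin{cases}(1-\alpha)\sigma_1&\text{if }\alpha\le1,\\
 (1-\alpha)m/p&\text{if }\alpha>1.\end{cases}
\]

\begin{defn}\label{adm}
A real number $t$ is \emph{summable} if $t>\sigma_0$, or if
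\[
 t=\sigma_0,\quad \alpha\le1\quad\text{and}\quad
 o\le\begin{cases}1&\text{for }\tau=0,\\ \min(1,p)&\text{for }\tau>0.\end{cases}
\]
A pair $(t,\omega)$ with $\omega\ge0$ is \emph{admissible} if $t$ is summable and one of the following holds:
\begin{itemize}
\item[(a)] $t>\sigma_1$, or $\alpha>1$, or $(\alpha,o)=(1,\infty)$;
\item[(b)] $\omega>0$ and $p\ge1$;
\item[(c)] $\omega>0$, $p<1$, $\alpha=0$ and $\omega\ge m(\frac1p-\frac1o)$, with strict inequality if $o=1$;
\item[(d)] $\omega>0$, $p<1$, $0<\alpha\le1$ and $\omega\ge(\frac1\alpha-1)(\sigma_1-t)$, with strict inequality if $o<\infty$.
\end{itemize}
\end{defn}

Admissibility is preserved when $t$ or $\omega$ increases, and for summable $t$ it holds when $\omega$ is large. If $(t,0)$ is admissible, then $t>\sigma_0$.

\subsection*{On the calculus}
Let
\[
 \cA=\begin{pmatrix}P_\Omega+G&K\\ T&S\end{pmatrix}
\]
be a Green operator of order $d\in\R$, with the conventions of \cite{J1}. The symbols are of type $1,0$, and $P$ satisfies the two-sided transmission condition. Orders and classes are understood as upper bounds, and the class may be any integer. The least class, if there is one, is called the exact class. For $k\in\Z$ put
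\[
 t_k=s-\tfrac1p-k+1 .
\]
The decisive condition is the following.
\begin{itemize}
\item[$(*)$] For each $k\in\Z$ such that $\cA$ is not of class $k-1$, there are an admissible pair $(t_k,\omega)$ and a decomposition $\cA=\cA'+\cA''$ into Green operators, with $\cA'$ of class $k-1$ and $\cA''$ of order $d-\omega$.
\end{itemize}
Only finitely many $k$ matter, for one can take $\cA'=0$ when $(t_k,0)$ is admissible.

\begin{thm}\label{main}
Let $\cA$ be a Green operator of order $d$, and let $s\in\R$.

$1^\circ$ If $(*)$ holds, then $\cA$ extends to a bounded operator
\begin{equation}\label{map}
 \cA\colon\bX^s\to\bX^{s-d}.
\end{equation}
The extensions to different spaces agree with each other and with those in \cite{J1}.

$2^\circ$ If $\cA$ is polyhomogeneous and $\|\cA u\|_{\bX^{s-d}}\le c\|u\|_{\bX^s}$ for all smooth $u$, then $(*)$ holds.

$3^\circ$ $\cA$ is continuous from the smooth sections, in the topology of $\bX^s$, to $\mathcal D'(\Omega)\oplus\mathcal D'(\Gamma)$ if and only if it has a class $r$ for which $t_r$ is summable.
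\end{thm}

Two special cases can be read off from Definition~\ref{adm}.

\begin{cor}\label{cor}
$1^\circ$ All Green operators of order $d$ and class $r$ are bounded as in \eqref{map} if and only if
\[
 s>\begin{cases}
 r-1+\frac np-n\tau&\text{when $\alpha>1$ or $(\alpha,o)=(1,\infty)$},\\
 r+\max(\frac1p-1,\frac np-n)&\text{otherwise.}\end{cases}
\]

$2^\circ$ Let $\tau=0$ and $s=r+\max(\frac1p-1,\frac np-n)$, and let $\cA$ be polyhomogeneous of exact class $r$. Then \eqref{map} is bounded if and only if $o\le1$ and $\cA$ is of class $r-1$ modulo an operator of order $d-\omega$, where
\[
 \omega>0\ \text{ if }o\le p,\qquad
 \omega\ge m(\tfrac1p-\tfrac1o)\ \text{ if }p<o<1,\qquad
 \omega>m(\tfrac1p-1)\ \text{ if }p<o=1 .
\]
\end{cor}

The elliptic theory requires no further restriction on the parameters.

\begin{thm}\label{fred}
Let $\cA$ be elliptic (hence polyhomogeneous) of order $d\in\Z$, and let $(*)$ hold.

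$1^\circ$ The kernel of \eqref{map} equals the finite dimensional kernel of $\cA$ in $C^\infty$.

$2^\circ$ The range is closed and has finite codimension. A subspace $\cN\subset C^\infty$ is a complement of it if and only if $C^\infty=\cN\oplus\cA(C^\infty)$. In particular the index is independent of $(A,s,\tau,p,q)$.

$3^\circ$ Let $\bX_2^{s_2}$ be another space, with parameters $(A_2,s_2,\tau_2,p_2,q_2)$, for which $(*)$ holds. If $u\in\bX^s$ and $\cA u\in\bX_2^{s_2-d}$, then $u\in\bX_2^{s_2}$.
\end{thm}

Theorem~\ref{main} applies to multi-order systems entry by entry. The one-sided and multi-order versions of the Fredholm theory in \cite{J1} are not taken up here.

\subsection*{The methods}
On the half-space, $P_++G$ has a sequence of Poisson operators $C_k$ attached to it, and it is of class $r$ when $C_k=0$ for $k>r$. These operators occur in Grubb's treatment of negative class \cite{G}. The main step here is that $P_++G$ acts on an atom at the boundary as a combination of the $C_k$, up to a molecule, and that the atom can be chosen so as to isolate any single $C_k$.

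Both directions of Theorem~\ref{main} then reduce to one question: how much smoothness is lost when atoms \emph{without vanishing moments} are summed on $\R^{n-1}$? The answer, in Proposition~\ref{syn}, is Definition~\ref{adm}. The use of atoms and molecules for traces goes back to Frazier and Jawerth, cf.\ \cite{FJ}.

\subsection*{Comparison with other works}
The closest result on the calculus known to me is \cite[Thms.~1.1 and 1.3]{J1}, which builds on work of Franke and of Grubb \cite{G}. It is the case $\tau=0$ away from the borderline, and it is used in the proofs below. For the Laplacian there are results in Hardy spaces and $bmo$ by Chang, Krantz and Stein \cite{CKS} and by Chang, Dafni and Stein \cite{CDS}. Morrey--Campanato estimates for differential problems are classical. In another direction, \cite{KO} gives sufficient conditions for continuity of Green operators in H\"older--Zygmund spaces of variable order.

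More is known for the single operator $\gamma_0$. For $\tau=0$ its borderline cases were determined in \cite{FJ,J2,FJS}. In particular \cite{J2} found the distinction between $q\le p$ and $p<q\le1$ that underlies (c). For $\tau>0$ there are trace theorems in \cite{YSY,HT,BHYY}, and the cases in (a) correspond to those for almost diagonal matrices in \cite{BHYY}. For $\alpha<1$, the number $\sigma_0$ is the known threshold for $Y^t\subset L_1^{\mathrm{loc}}$, cf.\ \cite{HMS,HT}.

What is added here is the continuity of the full calculus for $\tau>0$, the exact criterion $(*)$ for each operator, and the Fredholm theory on the whole of the resulting parameter set. The last two go beyond \cite{J1} already for $\tau=0$.

\section{Preliminaries}

\subsection{The spaces}
The dyadic cube $Q_{j\nu}=2^{-j}(\nu+[0,1[^n)$ is said to have level $j$. For functions $f_0,f_1,\dots$ on $\R^n$ consider
\begin{equation}\label{norm}
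 \sup_R|R|^{-\tau}\bigl\|(2^{js}f_j)_{j\ge i_+}\bigr\| ,
\end{equation}
where $R$ runs over the dyadic cubes and $i\in\Z$ is the level of $R$. The inner quasi-norm is that of $\ell_q(L_p(R))$ if $A=B$ and that of $L_p(R;\ell_q)$ if $A=F$. When the $f_j$ are the Littlewood--Paley pieces of $u\in\mathcal S'$, this is $\|u\|_{X^s}$. When $f_j=\sum_\nu|\lambda_{j\nu}|1_{Q_{j\nu}}$, it is the sequence norm $\|\lambda\|_{x^s}$.

The sequence norm belonging to $Y^t$ on $\R^m$ is written
\begin{equation}\label{ynorm}
 \|\lambda\|_t=\sup_R2^{i\theta}\bigl\|(2^{jt}\|f_j\|_{L_p(R)})_{j\ge i_+}\bigr\|_{\ell_o}.
\end{equation}
Spaces on $\overline\Omega$ and $\Rp$ are defined by restriction, and those on $\Gamma$ by charts. As usual $r^+$ is restriction to $\R^n_+$ and $e^+$ is extension by zero.

\subsection{Properties}
The following facts are taken from \cite[Chs.~2--6]{YSY}, \cite[Ch.~3]{T14} and \cite[Sects.~3--4]{HT}. The first three also apply to $Y^t$, which is a H\"older--Zygmund space when $\alpha>1$.

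\begin{itemize}
\item[(P1)] $X^s$ is a quasi-Banach space, and the power $\min(1,p,q)$ of its quasi-norm is subadditive. It has the Fatou property: an $\mathcal S'$-limit of a bounded sequence lies in $X^s$, with a corresponding bound. Operators in $\operatorname{OP}S^d_{1,0}$ are bounded $X^s\to X^{s-d}$, and $X^s$ is locally invariant under diffeomorphisms.

\item[(P2)] Let $\psi_{j\nu}=\psi(2^j\cdot-\nu)$, $j\ge0$, be tensor product Daubechies wavelets in $C_0^M$, with vanishing moments up to order $M$ for $j\ge1$. (The finitely many types $\psi$ are not indicated.) For large $M$, each $U\in X^s$ has the expansion $U=\sum\lambda_{j\nu}\psi_{j\nu}$ in $\mathcal S'$, with $\lambda_{j\nu}=2^{jn}\langle U,\psi_{j\nu}\rangle$. This is an isomorphism of $X^s$ onto the sequence space.

\item[(P3)] For large $L$, a matrix with entries bounded by
\[
 2^{-L|j-k|}(1+2^{\min(j,k)}|2^{-j}\nu-2^{-k}\mu|)^{-L}
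\]
is bounded on the sequence space. Moreover $\|\sum\lambda_{j\nu}g_{j\nu}\|_{X^s}\lesssim\|\lambda\|_{x^s}$, with convergence in $\mathcal S'$, if the $g_{j\nu}$ have vanishing moments up to order $L$ and
$|\partial^\gamma g_{j\nu}|\le2^{j|\gamma|}(1+|2^jx-\nu|)^{-2L}$ for $|\gamma|\le L$.

\item[(P4)] For sufficiently large $s$, the trace $\gamma_0\colon X^s(\Rp)\to Y^{s-1/p}$ is bounded.
\end{itemize}

\subsection{Boundary molecules}
Functions $g_{j\nu}\in C^L(\Rp)$, $j\ge0$, $\nu\in\Z^m$, are called \emph{boundary molecules} if, uniformly in $j$ and $\nu$,
\begin{equation}\label{mol}
 |\partial^\gamma g_{j\nu}(x)|\lesssim2^{j|\gamma|}(1+|2^jx-(\nu,0)|)^{-2L},\qquad|\gamma|\le L .
\end{equation}
No moment conditions are imposed.

\begin{lem}\label{layer}
$1^\circ$ For a sequence $\lambda$ on $\R^n$ and $h\in\Z$, let $\lambda^h_{j\nu}=\lambda_{j,(\nu,h)}$. Then $\|\lambda^h\|_{s-1/p}\lesssim(1+|h|)^\theta\|\lambda\|_{x^s}$.

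$2^\circ$ For large $L$, boundary molecules satisfy $\|\sum\lambda_{j\nu}g_{j\nu}\|_{X^s(\Rp)}\lesssim\|\lambda\|_{s-1/p}$.
\end{lem}

\begin{proof}
$1^\circ$ Let $R\subset\R^m$ have level $i$. The cubes $Q_{j,(\nu,h)}$ with $Q_{j\nu}\subset R$ lie in one dyadic cube of side at most $2(1+|h|)2^{-i}$. For $A=B$ it suffices to integrate in $x_n$. For $A=F$ one integrates only over the intervals $2^{-j}\,]h+\frac13,h+\frac23[$, which are disjoint for different $j$.

$2^\circ$ Take $L>n$, and solve the Vandermonde system
\[
 \sum_{i=1}^{2L+2}c_i(-i)^l=1,\qquad -L-1\le l\le L .
\]
Extend $g=g_{j\nu}$ to $x_n<0$ by the Hestenes reflection $\sum c_ig(x',-ix_n)$. The equations with $l\ge0$ make the extension $C^L$. Those with $l<0$ give $\int_\R x_n^lg\,dx_n=0$ for $0\le l\le L$. So (P3) applies, with $g_{j\nu}$ attached to $Q_{j,(\nu,1)}$. These cubes are pairwise disjoint, so integration in $x_n$ bounds the resulting sequence norm by $\|\lambda\|_{s-1/p}$.
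\end{proof}

\subsection{A convergence theorem}
An \emph{atomic sum} on $\R^m$ is a finite sum
\begin{equation}\label{atsum}
 v=\sum\lambda_{j\nu}\eta_{j\nu},\qquad\eta_{j\nu}(x)=\tilde\eta_{j\nu}(2^jx-\nu),
\end{equation}
where the points $2^{-j}\nu$ lie in a fixed bounded set, and the $\tilde\eta_{j\nu}$ lie in a fixed bounded subset of $C^M$ with common compact support. It is \emph{smooth} if this subset is bounded in $C_0^\infty$. Constants may depend on the two sets. Let $Q_0=[0,1[^m$.

\begin{prop}\label{syn}
$1^\circ$ The inequality
\begin{equation}\label{l1}
 \sum2^{-jm}|\lambda_{j\nu}|\lesssim\|\lambda\|_t
\end{equation}
holds for the sequences carried by the subcubes of $Q_0$ if and only if $t$ is summable.

$2^\circ$ If $(t,\omega)$ is admissible and $M$ is large, then atomic sums satisfy
\begin{equation}\label{synest}
 \|v\|_{Y^{t-\omega}}\lesssim\|\lambda\|_t .
\end{equation}

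$3^\circ$ If $t$ is summable, $\omega\ge0$ and \eqref{synest} holds for smooth atomic sums, then $(t,\omega)$ is admissible.
\end{prop}

\begin{proof}
Write $\beta=\sigma_1-t$, and for $0<\alpha\le1$ let $\rho=(\frac1\alpha-1)\beta-\omega$.

\emph{Step 1: reduction of $2^\circ$.} By splitting and translating, assume that $\lambda$ is carried by the subcubes of $Q_0$. Let $E_k$ denote averaging over the cubes of level $k$. Let $H\lambda$ be the sequence whose step functions are
\[
 h_k=\sum_{j\ge k}E_kf_j .
\]
The number $2^{km}\langle\eta_{j\nu},\psi_{k\mu}\rangle$ vanishes unless the supports meet. It is $O(2^{(k-j)m})$ for $j\ge k$, and $O(2^{(j-k)M})$ for $j<k$. As $|\lambda|\le H\lambda$, (P2) and (P3) give $\|v\|_{Y^{t-\omega}}\lesssim\|H\lambda\|_{t-\omega}$.

It is enough to estimate the term with $R=Q_0$ in $\|H\lambda\|_{t-\omega}$. Larger cubes give no more. If $R\subset Q_0$ has level $i$, dilate $R$ to $Q_0$ and discard the coefficients not belonging to subcubes of $R$. The new sequence has norm at most $2^{-i(t+\theta-m/p)}\|\lambda\|_t$, so the estimate for $Q_0$ yields that for $R$, with an extra factor $2^{-i\omega}\le1$. Thus we assume $\|\lambda\|_t=1$ and have to show
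\begin{equation}\label{goal}
 \bigl\|(2^{k(t-\omega)}\|h_k\|_p)_{k\ge0}\bigr\|_{\ell_o}\lesssim1 .
\end{equation}
The term $k=0$ is the left side of \eqref{l1}, so this will also prove the sufficiency in $1^\circ$.

With $a_j=2^{jt}\|f_j\|_p$ we have
\begin{equation}\label{known}
 \|a\|_{\ell_o}\le1,\qquad\|f_j\|_\infty\le2^{j(m/p-\theta-t)} .
\end{equation}
Also $\|E_kf_j\|_p\le2^{(j-k)\sigma_1}\|f_j\|_p$, by Jensen's inequality if $p\ge1$ and by $\ell_p\subset\ell_1$ if $p<1$. Hence
\begin{equation}\label{first}
 2^{k(t-\omega)}\|E_kf_j\|_p\le2^{j\beta-k(\beta+\omega)}a_j .
\end{equation}
For $p<1$ and $\alpha\le1$, \eqref{known} gives in addition
\begin{equation}\label{second}
 \|f_j\|_1\le\|f_j\|_\infty^{1-p}\|f_j\|_p^p\le2^{j(\sigma_0-t)}a_j^p .
\end{equation}

\emph{Step 2: proof of \eqref{goal}.} If $t>\sigma_1$, then $\beta<0$, and \eqref{first} reduces the matter to convolution with a geometric sequence. In the other cases of (a) one has $t>m/p-\theta$. Then \eqref{known} gives $2^{kt}\|h_k\|_\infty\lesssim2^{k(m/p-\theta)}$, which is in $\ell_o$.

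Assume now that (a) fails, so $\beta\ge0$. In case (b), $t=0$ and $o\le1$. Hence $\|h_k\|_p\le\sum a_j\le1$, which suffices as $\omega>0$.

In case (d), split $h_k$ at $j=k/\alpha$. Use \eqref{first} and the $p$-triangle inequality for $j\le k/\alpha$. For the sum over $j>k/\alpha$, use $\|\cdot\|_p\le\|\cdot\|_1$ and \eqref{second}, recalling that $t>\sigma_0$ or else $t=\sigma_0$ and $o\le p$. Since $t-\omega+(\sigma_0-t)/\alpha=\rho$, the result is
\[
 2^{k(t-\omega)}\|h_k\|_p\lesssim
 \begin{cases}2^{k\rho}&\text{if }\beta>0,\\ (k+1)^{1/p}2^{k\rho}&\text{if }\beta=0.\end{cases}
\]
By (d), either $\rho<0$, or $\rho=0$ with $o=\infty$ and $\beta>0$. So \eqref{goal} holds.

In case (c), $t=\sigma_1$ and $o\le1$. Put $b_Q=|Q||\lambda_Q|$ and $\bar p=\max(p,o)$. Then $a_j$ is the $\ell_p$-norm of the $b_Q$ of level $j$, so $\|b\|_{\ell_{\bar p}}\le1$. With $R$ running over the cubes of level $k$ in $Q_0$, H\"older's inequality gives
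\[
 I_k:=2^{kt}\|h_k\|_p=\Bigl(\sum_R\Bigl(\sum_{Q\subset R}b_Q\Bigr)^p\Bigr)^{1/p}\le2^{km(1/p-1/\bar p)} .
\]
This leaves only $p<o<1$ with $\omega=m(\frac1p-\frac1o)$. Let $b_1^*\ge b_2^*\ge\dots$ be the rearrangement of $b$, and put $d_l=2^{lm/o}b^*_{2^{lm}}$, so that $\|(d_l)\|_{\ell_o}\lesssim1$. Separating the $2^{km}$ largest terms, we get
\[
 I_k\lesssim\Bigl(\sum_{i\le2^{km}}(b_i^*)^p\Bigr)^{1/p}+2^{k\sigma_1}\sum_{i>2^{km}}b_i^* ,
\]
and therefore
\[
 2^{-k\omega}I_k\lesssim\Bigl(\sum_{l\le k}(2^{(l-k)\omega}d_l)^p\Bigr)^{1/p}
 +\sum_{l\ge k}2^{(k-l)m(1/o-1)}d_l .
\]
Both terms are bounded in $\ell_o$. This proves $2^\circ$.

\emph{Step 3: test sequences.} Fix $0\le\eta\in C_0^\infty(\{|x|<\frac14\})$ with integral $1$, and let
\[
 \delta_{z,N}=2^{Nm}\eta(2^N(\cdot-z)),\qquad\mathcal L_k=2^{-k}\Z^m\cap Q_0 .
\]
Let $p<1$ and $\alpha\le1$. For $N\ge k$, the function $b\sum_{z\in\mathcal L_k}\pm\delta_{z,N}$ is a smooth atomic sum of level $N$. For a cube $R\subset Q_0$ of level $i\le N$ it satisfies
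\begin{equation}\label{count}
 2^{i\theta}2^{Nt}\|f_N\|_{L_p(R)}\le b\,2^{-N\beta}\max(2^{i\theta},2^{km/p}),
\end{equation}
because $R$ contains at most $\max(1,2^{(k-i)m})$ points of $\mathcal L_k$ and $\theta\le m/p$.

For $\alpha>0$, an integer $h\ge1$ and large $N$, define
\begin{equation}\label{vN}
 v^{N}=2^{N(\beta-\theta)}\sum_{z\in\mathcal L_k}(-1)^{2^kz_1}\delta_{z,N},
 \qquad k=\lfloor\alpha N\rfloor-h .
\end{equation}
Here $\|f_N\|_1\approx2^{-hm}2^{N(\sigma_0-t)}$, and the right side of \eqref{count} is at most $\max(2^{(i-N)\theta},2^{-hm/p})$. So a sum of $J$ such functions with distinct $N$ has
\begin{equation}\label{Jsum}
 \|\lambda\|_t\lesssim1+J^{1/o}2^{-hm/p}.
\end{equation}

\emph{Step 4: necessity in $1^\circ$.} Let $t$ be non-summable. If $\alpha>1$, then $t\le\sigma_0<0$. Taking $f_j=1_{Q_0}$ for $j\le J$ gives $\|\lambda\|_t\lesssim1$ and violates \eqref{l1}.

If $\alpha\le1\le p$, take each $f_j$ constant on $Q_0$. If $\alpha=0$ and $p<1$, take one cube on each level. In both cases \eqref{l1} becomes $\sum2^{j(\sigma_0-t)}a_j\lesssim\|a\|_{\ell_o}$, which is false.

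Finally let $p<1$ and $0<\alpha\le1$. If $t<\sigma_0$, a single $v^N$ violates \eqref{l1} as $N\to\infty$. If $t=\sigma_0$ and $o>p$, take $J=h2^{hm}$. Then the left side of \eqref{l1} is of size $h$, while \eqref{Jsum} stays bounded as $h\to\infty$.

\emph{Step 5: proof of $3^\circ$.} We may assume that (a) fails. By (P2), \eqref{synest} implies the same estimate in $B^{t-\omega}_{p,o}$, since the supports are bounded. Let $g_J=\sum\pm\psi_{j\nu}$, summed over the wavelets with $j\le J$ that are supported in the interior of $Q_0$.

Suppose $p\ge1$, so that $t=0$ and $o\le1$. We must exclude $\omega=0$. For continuous $g$ supported in $Q_0$, the sums $\sum_\nu g(2^{-N}\nu)\eta(2^N\cdot-\nu)$ tend weakly to $g$ and have $\|\lambda\|_0\le\|g\|_\infty$. So $\omega=0$ and the Fatou property would give
\[
 \sum|\langle g,\psi_{j\nu}\rangle|\approx\|g\|_{B^0_{1,1}}\lesssim\|g\|_\infty .
\]
By duality $\|g_J\|_1\lesssim1$ for all signs. But by Khintchine's inequality the mean of $\|g_J\|_1$ over the signs is at least a constant times
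\[
 \Bigl\|\Bigl(\sum|\psi_{j\nu}|^2\Bigr)^{1/2}\Bigr\|_1\gtrsim J^{-1/2}\sum\|\psi_{j\nu}\|_1\gtrsim J^{1/2}.
\]
Thus (b) holds.

Now let $p<1$. Choose $\kappa\in C_0^\infty(\{|x|<1\})$, equal to $1$ for $|x|\le\frac12$ and with sufficiently many vanishing moments. Put
\[
 D_l(v)=2^{l(t-\omega)}\|2^{lm}\kappa(2^l\cdot)*v\|_p .
\]
The standard estimate of local means \cite[Ch.~2]{T92} is $\|(D_l(v))_{l\ge1}\|_{\ell_o}\lesssim\|v\|_{B^{t-\omega}_{p,o}}$. Suppose $v=\sum_{z\in\mathcal L_k}\pm v_z$, where each $v_z$ is a positive combination of functions $\delta_{z,N}$ with $N\ge l>k$, of total mass $b$. Then the convolution has modulus $b2^{lm}$ on each ball $|x-z|<2^{-l-2}$. Consequently
\begin{equation}\label{lower}
 D_l(v)\gtrsim b\,2^{km/p}2^{-l(\beta+\omega)} .
\end{equation}

Let $\alpha=0$, so that $\beta=0$ and $o\le1$. The functions $\delta_{0,N}$ have $\|\lambda\|_t=1$, so \eqref{lower} with $k=0$ forces $\omega>0$. Next, in the manner of \cite[Sect.~3]{J2}, take $v=\sum_{z\in\mathcal L_k}\delta_{z,N(z)}$ with distinct levels $N(z)>k$. Then $\|\lambda\|_t=2^{km/o}$, and \eqref{lower} with $l=k+1$ gives $\omega\ge m(\frac1p-\frac1o)$. If equality held with $o=1$, then $t-\omega=0$. Inserting the weights $2^{-km}g(z)$ in $v$ and letting $k\to\infty$, we would get $\|g\|_{B^0_{p,1}}\lesssim\|g\|_1$. For $g=g_J$ this says $J\lesssim\|g_J\|_2\lesssim J^{1/2}$, which is false. Thus (c) holds.

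Let $0<\alpha\le1$. For the functions in \eqref{vN}, \eqref{lower} gives
\begin{equation}\label{hump}
 D_l(v^N)\gtrsim2^{-hm/p}2^{\alpha N\rho}\qquad
 \text{for }\lfloor\alpha N\rfloor-h<l\le\lfloor\alpha N\rfloor ,
\end{equation}
with a constant independent of $h$ and $N$. By \eqref{Jsum} with $J=1$, it follows that $\rho\le0$.

Suppose $\rho=0$ and $o<\infty$. For fixed $N$, $D_l(v^N)\to0$ as $l\to\infty$, since $v^N\in C_0^\infty$. For fixed $l$, $D_l(v^N)\to0$ as $N\to\infty$, since $\|v^N\|_1\lesssim1$ and the alternating signs gain a factor $2^{-k}$. So $N_1<\dots<N_J$ can be chosen successively such that the intervals in \eqref{hump} are disjoint, and $\sum_iv^{N_i}$ obeys all the $Jh$ lower bounds with half the constant. Then \eqref{Jsum} gives
\[
 (Jh)^{1/o}2^{-hm/p}\lesssim1+J^{1/o}2^{-hm/p}.
\]
Letting first $J\to\infty$ and then $h\to\infty$, we reach a contradiction.

It remains to exclude $\omega=0$ when $o=\infty$. Here $\alpha<1$ since (a) fails, so $\rho\le0$ forces $\beta=0$. Take
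\[
 v=2^{-km/p}\sum_{k<N\le k/\alpha}\ \sum_{z\in\mathcal L_k}\delta_{z,N}.
\]
By \eqref{count}, $\|\lambda\|_t\le1$. By \eqref{lower}, $D_{k+1}(v)\gtrsim\lfloor k/\alpha\rfloor-k\to\infty$. Thus (d) holds.
\end{proof}

\section{Operators on $\Rp$}

\subsection{Review of the operators}
We use the uniformly estimated classes of \cite[Sect.~3]{J1}; for the composition rules and the coordinate invariance see \cite{G,GK}. It is enough to consider scalar operators. Let
\begin{equation}\label{W}
 W=P_++G=P_++G_0+\sum_{1\le k\le r}C_k\gamma_0\partial_n^{k-1}
\end{equation}
have order $d$ and class $r$. Here $G_0$ has class $0$, and $C_k$ is a Poisson operator of order $d-k+1$. Let $K$ be a Poisson operator of order $d$. By \cite[Sect.~4]{J1}, $K$ is continuous on $\mathcal S'$, and there are bounded maps
\begin{equation}\label{holder}
\begin{aligned}
 K&\colon B^\sigma_{\infty,1}(\R^m)\to B^{\sigma-d}_{\infty,1}(\Rp)&&(\sigma\in\R),\\
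 W&\colon B^\sigma_{\infty,1}(\Rp)\to B^{\sigma-d}_{\infty,1}(\Rp)&&(\sigma>r-1).
\end{aligned}
\end{equation}

The Schwartz kernels of $P$, $G_0$ and $K$ are smooth where $\varrho>0$, when
\[
 \varrho=|x-y|,\qquad\varrho=|x'-y'|+x_n+y_n,\qquad\varrho=|x'-y'|+x_n,
\]
respectively. Their derivatives of order $N$ are
\begin{equation}\label{kernel}
 O(\varrho^{-n-d-N})\ \text{ for $P$ and $G_0$},\qquad O(\varrho^{-m-d-N})\ \text{ for }K,
\end{equation}
provided the exponent is negative. All derivatives decay rapidly for $\varrho\ge1$. Indeed, decompose the symbol dyadically in $\xi$, or the symbol-kernel in $\xi'$. By integration by parts, the $l$th piece contributes $O(2^{l(n+d+N)}(1+2^l\varrho)^{-N'})$ for every $N'$, with $m$ in place of $n$ for $K$. These bounds are then summed over $l$.

\subsection{Boundary coefficients}
Let $b(x,y)$ be the kernel of $P_++G_0$. The operators in \eqref{W} are supplemented by
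\begin{equation}\label{coef}
 C_{-l}v(x)=\frac1{l!}\int\partial_{y_n}^lb(x,y',0)v(y')\,dy',\qquad l\ge0,\quad x_n>0 .
\end{equation}
The part coming from $P$ is $\frac{(-1)^l}{l!}r^+P(v\otimes\delta^{(l)})$. So, by the transmission condition, $C_k$ is a Poisson operator of order $d-k+1$ for every $k\in\Z$, cf.\ \cite[Prop.~4.1]{J1}. It is polyhomogeneous if $W$ is.

A trace operator $T$ of order $d$ has coefficients $C_k$ defined in the same way. They are pseudo-differential operators of order $d-k+1$ on $\R^m$. For both kinds of operator, the characterisation of class in \cite{G} and \cite[Sects.~4.3--4.5]{J1} reads:
\begin{equation}\label{class}
 \text{the class is $r$}\iff C_k=0\ \text{ for all }k>r .
\end{equation}

For $\varphi\in C_0^\infty(\R^n_+)$ we have $\langle Wr^+U,\varphi\rangle=\langle\Phi,U\rangle$, where
\begin{equation}\label{dual}
 \Phi=e^+g+\sum_{1\le k\le r}(-1)^{k-1}\,{}^tC_k\varphi\otimes\delta^{(k-1)},\qquad
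 \partial_n^lg(\cdot,0)=l!\,{}^tC_{-l}\varphi ,
\end{equation}
and $g={}^t(P_++G_0)\varphi\in\mathcal S(\Rp)$. The same holds for $T$, with $\varphi\in C_0^\infty(\R^m)$. In particular the $C_k$ depend only on the operator, and they do so linearly.

\begin{lem}\label{equiv}
For $W$ or $T$, condition $(*)$ is equivalent to
\begin{itemize}
\item[$(**)$] each non-zero $C_k$ has order $d-k+1-\omega_k$ for some admissible pair $(t_k,\omega_k)$.
\end{itemize}
In the polyhomogeneous case, the decompositions in $(*)$ can be chosen polyhomogeneous with integer $\omega$.
\end{lem}

\begin{proof}
Assume $(*)$. By \eqref{class}, a non-zero $C_k$ is also the $k$th coefficient of the part of order $d-\omega$. This gives $(**)$.

Conversely, let $[\xi']$ be smooth, positive and equal to $|\xi'|$ for $|\xi'|\ge1$. Let $\zeta\in C_0^\infty(\R)$ equal $1$ near $0$. Put $T_i=\gamma_0\partial_n^{i-1}$ for $i\ge1$, and for $i\le0$ let $T_i$ be the trace operator with symbol-kernel $y_n^{-i}\zeta([\xi']y_n)$. Then $T_i$ has order $i-1$, its $i$th coefficient is the identity, and its other coefficients vanish.

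Subtraction of $\sum_{i\ge k}C_iT_i$ therefore leaves an operator of class $k-1$. The sum has order $d-\omega$, where $\omega$ is the least $\omega_i$ with $i\ge k$ and $C_i\ne0$. Since $t_k\ge t_i$, the pair $(t_k,\omega)$ is admissible. For polyhomogeneous operators the $\omega_i$ may be rounded up to integers.
\end{proof}

\subsection{The action on atoms}
For $w\in C_0^M([0,\infty[)$ let
\[
 c_k(w)=w^{(k-1)}(0)\quad(k\ge1),\qquad c_k(w)=\int_0^\infty y^{-k}w(y)\,dy\quad(k\le0).
\]
A wavelet of level $j$ on $\R^n$ is called \emph{interior} if it is supported in $\{x_n\ge2^{-j}\}$.

\begin{prop}\label{atoms}
Given $L$, let $\Lambda$ be a positive integer with $m+d+\Lambda\ge3L$, and let $M$ be sufficiently large. Then the following families are boundary molecules:
\begin{itemize}
\item[(i)] $2^{-jd}K\psi_{j\nu}$, for the wavelets on $\R^m$;
\item[(ii)] $2^{-jd}(1+|h|)^LGr^+\psi_{j,(\nu,h)}$, for the interior wavelets, uniformly in $h$;
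\item[(iii)] $2^{-jd}R_{j\nu}$, where $w$ is fixed, the $\eta_{j\nu}$ are as in \eqref{atsum}, and
\begin{equation}\label{expand}
 W\bigl(\eta_{j\nu}\otimes w(2^j\cdot)\bigr)
 =\sum_{-\Lambda<k\le r}c_k(w)2^{j(k-1)}C_k\eta_{j\nu}+R_{j\nu}.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
We begin with (iii). The function $a=\eta_{j\nu}\otimes w(2^j\cdot)$ is supported within a distance $c2^{-j}$ of $x^0=(2^{-j}\nu,0)$. The terms with $k\ge1$ in \eqref{expand} are exactly those in \eqref{W}.

For $|x-x^0|\ge2c2^{-j}$, insert Taylor's formula for $b$ at $y_n=0$, with $\Lambda$ terms, into $\int b(x,y)a(y)\,dy$. By \eqref{coef} these terms produce those with $k\le0$ in \eqref{expand}. By \eqref{kernel} the remainder satisfies
\begin{equation}\label{far}
\begin{aligned}
 |\partial^\gamma R_{j\nu}(x)|&\lesssim2^{-j(n+\Lambda)}|x-x^0|^{-n-d-\Lambda-|\gamma|}\\
 &=2^{j(d+|\gamma|)}(2^j|x-x^0|)^{-n-d-\Lambda-|\gamma|}
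\end{aligned}
\end{equation}
for every $\gamma$. This gives \eqref{mol} away from $x^0$.

Next choose an integer $L'\ge L$ with $d+L'>\max(r,0)$, and let $M>d+L'+\Lambda$. For $0<\sigma<M$, the $B^\sigma_{\infty,1}$-norms of $a$ and $\eta_{j\nu}$ are $O(2^{j\sigma})$. Apply \eqref{holder} with $\sigma=d+L'$ to $Wa$, and with $\sigma=d+L'-k+1$ to $C_k\eta_{j\nu}$. This yields
\[
 \|\partial^\gamma R_{j\nu}\|_\infty\lesssim2^{j(d+L')}\qquad\text{for }|\gamma|=L' .
\]
At the point $x^0+3c2^{-j}e_n$ all derivatives are controlled by \eqref{far}. Taylor's formula about that point gives $|\partial^\gamma R_{j\nu}|\lesssim2^{j(d+|\gamma|)}$ for $|\gamma|\le L'$ in the half-ball $|x-x^0|\le2c2^{-j}$. This proves (iii).

For (i), the vanishing moments of $\psi_{j\nu}$ and Taylor's formula in $y'$ give \eqref{far} with $m$ in place of $n$. When $j=0$ the rapid decay of the kernel is used instead. The half-ball is treated as above.

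In (ii) only $G_0$ contributes. On the convex hull of the support of the wavelet,
\[
 2^j(|x'-y'|+x_n+y_n)\gtrsim1+|h|+|2^jx-(\nu,0)|\qquad\text{for all }x\in\Rp .
\]
So the vanishing moments and \eqref{kernel}, or the rapid decay when $j=0$, bound the derivative of order $\gamma$ by a constant times $2^{j(d+|\gamma|)}(1+|h|+|2^jx-(\nu,0)|)^{-3L}$.
\end{proof}

\section{Continuity on $\Rp$}

In this section $L$ is chosen so large that Lemma~\ref{layer} applies to the spaces involved and $L>\theta+1/\min(1,p,q)$. Then $\Lambda$ is chosen, and finally $M$.

\subsection{Poisson operators}

\begin{prop}\label{pois}
A Poisson operator $K$ of order $d$ is bounded $Y^{s-1/p}\to X^{s-d}(\Rp)$ for every $s\in\R$.
\end{prop}

\begin{proof}
Since $K$ is continuous on $\mathcal S'$, it can be applied termwise to the wavelet series. Now use Proposition~\ref{atoms}(i) and Lemma~\ref{layer} $2^\circ$.
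\end{proof}

This reduces trace operators to singular Green operators. Let $K_N$ be the Poisson operator of order $-N$ with symbol-kernel $[\xi']^{-N}e^{-[\xi']x_n}$. Then $[D']^N\gamma_0K_N=1$. So for large $N$, (P1), (P4) and Proposition~\ref{pois} give
\begin{equation}\label{TG}
 \|Tu\|_{Y^{s-d-1/p}}\approx\|K_NTu\|_{X^{s-d+N}} .
\end{equation}
The operator $K_NT$ has order $d-N$ and coefficients $K_NC_k$. It satisfies $(**)$ if and only if $T$ does.

\subsection{Trace operators and operators $P_++G$}
Smooth functions are in general not dense in $X^s$, so the operators must first be defined. Fix $\phi\in C_0^\infty(\R^n_-)$ with integral $1$, and let $\phi_\varepsilon=\varepsilon^{-n}\phi(\cdot/\varepsilon)$ for $0<\varepsilon\le1$. Then $r^+(\phi_\varepsilon*U)$ depends only on $u=r^+U$. We set
\begin{equation}\label{def}
 Wu=\lim_{\varepsilon\to0}Wr^+(\phi_\varepsilon*U)\quad\text{in }\mathcal D',
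\end{equation}
and likewise for $T$. For $u\in C_0^\infty(\Rp)$ this is the usual value.

\begin{lem}\label{limit}
Let $W$ have class $r$, with $t_r$ summable. If $U=\sum\lambda_{j\nu}\psi_{j\nu}\in X^s$ has compact support, then the limit \eqref{def} exists and equals $\sum\lambda_{j\nu}Wr^+\psi_{j\nu}$, with convergence in $\mathcal D'$. The same holds for $T$.
\end{lem}

\begin{proof}
Let $\Phi$ be as in \eqref{dual}. If $r<0$, then $g$ vanishes to order $-r$ at $x_n=0$. Since $\delta^{(k-1)}\in B^{-k}_{\infty,\infty}(\R)$ and $W^l_\infty\subset B^l_{\infty,\infty}$, it follows in all cases that
\[
 x_n^l\Phi\in B^{l-r}_{\infty,\infty}(\R^n)\qquad\text{for }l\ge0 .
\]
The Schwartz functions $\Phi_\varepsilon=\phi_\varepsilon(-\,\cdot)*\Phi$ have the same property, uniformly in $\varepsilon$. This is seen from the binomial formula, because the Fourier transforms of $x_n^i\phi_\varepsilon$ are bounded in $S^{-i}_{1,0}$. Now write
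\[
 \nu_n^L\langle\Phi_\varepsilon,\psi_{j\nu}\rangle
 =\sum_{l=0}^L\binom Ll2^{jl}\bigl\langle x_n^l\Phi_\varepsilon,(\nu_n-2^jx_n)^{L-l}\psi_{j\nu}\bigr\rangle .
\]
For $j\ge1$ the last function still has $M-L$ vanishing moments. So for large $M$ its $B^{r-l}_{1,1}$-norm is $O(2^{j(r-l-n)})$. Together with the same estimate for $L=0$, this gives
\[
 |\langle\Phi_\varepsilon,\psi_{j\nu}\rangle|\lesssim2^{j(r-n)}(1+|\nu_n|)^{-L}.
\]
By \eqref{l1} with $t=t_r$ and Lemma~\ref{layer} $1^\circ$,
\[
 \sum_{j,\nu}2^{j(r-n)}(1+|\nu_n|)^{-L}|\lambda_{j\nu}|
 \lesssim\sum_h(1+|h|)^{-L}\|\lambda^h\|_{s-1/p}<\infty .
\]
So dominated convergence applies to $\langle U,\Phi_\varepsilon\rangle=\sum\lambda_{j\nu}\langle\Phi_\varepsilon,\psi_{j\nu}\rangle$.
\end{proof}

\begin{thm}\label{suff}
Let $W$ or $T$ have order $d$ and satisfy $(**)$. For $u\in X^s(\Rp)$ supported in a fixed bounded set,
\begin{equation}\label{est}
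 \|Wu\|_{X^{s-d}}\lesssim\|u\|_{X^s},\qquad\text{respectively}\qquad
 \|Tu\|_{Y^{s-d-1/p}}\lesssim\|u\|_{X^s}.
\end{equation}
\end{thm}

\begin{proof}
By $(**)$ and \eqref{class}, there is a class $r$ with $t_r$ summable. Choose an extension $U$ of $u$ with comparable norm and support in a fixed ball. The partial sums of its wavelet series are bounded in $X^s$. By Lemma~\ref{limit} and the Fatou property, which passes to restrictions by weak compactness in $\mathcal S'$, it suffices to treat finite wavelet sums $U$. By \eqref{TG} it suffices to treat $W$.

Let $U_0$ be the part of $U$ made of interior wavelets. Then $P_+r^+U_0=r^+PU_0$ is estimated by (P1). By Proposition~\ref{atoms}(ii) and Lemma~\ref{layer}, the terms of $Gr^+U_0$ with a given $h$ have a sum whose $X^{s-d}$-norm is $\lesssim(1+|h|)^{\theta-L}\|U\|_{X^s}$. These bounds are summable to the power $\min(1,p,q)$.

The other wavelets that meet $\R^n_+$ involve only finitely many $h$. For each such $h$ and each type of wavelet, their restrictions have the form $\eta_{j\nu}\otimes w(2^j\cdot)$ with a fixed $w$. By \eqref{expand} their contribution is
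\[
 \sum_{-\Lambda<k\le r}c_k(w)C_kv_k+\sum_{j,\nu}\lambda^h_{j\nu}R_{j\nu},\qquad
 v_k=\sum_{j,\nu}2^{j(k-1)}\lambda^h_{j\nu}\eta_{j\nu}.
\]
The sum of remainders is covered by Lemma~\ref{layer}. If $C_k\ne0$, then $(**)$ and Propositions~\ref{pois} and~\ref{syn} give
\[
 \|C_kv_k\|_{X^{s-d}}\lesssim\|v_k\|_{Y^{t_k-\omega_k}}
 \lesssim\|(2^{j(k-1)}\lambda^h_{j\nu})\|_{t_k}=\|\lambda^h\|_{s-1/p}\lesssim\|U\|_{X^s}.\qedhere
\]
\end{proof}

\subsection{Necessity}

\begin{thm}\label{nec}
$1^\circ$ If $W$ or $T$ is continuous from $C_0^\infty(\Rp)$, in the topology of $X^s$, to $\mathcal D'$, then $t_k$ is summable whenever $C_k\ne0$.

$2^\circ$ If the operator is polyhomogeneous and satisfies \eqref{est} on $C_0^\infty(\Rp)$, then $(**)$ holds.
\end{thm}

\begin{proof}
Fix $k$ with $C_k\ne0$, and take $\Lambda>-k$. The functionals $c_i$ are linearly independent. So there is a $w\in C_0^\infty([0,\infty[)$ with $c_k(w)=1$ and $c_i(w)=0$ for the other $i$ with $-\Lambda<i\le r$. Given a smooth atomic sum $v=\sum\lambda_{j\nu}\eta_{j\nu}$, put
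\[
 u=\sum2^{-j(k-1)}\lambda_{j\nu}\,\eta_{j\nu}\otimes w(2^j\cdot).
\]
Lemma~\ref{layer} $2^\circ$ and \eqref{expand} give
\begin{equation}\label{isolate}
 \|u\|_{X^s}+\|Wu-C_kv\|_{X^{s-d}}\lesssim\|\lambda\|_{t_k}.
\end{equation}
The analogue for $T$ follows by applying this to $K_NT$ and composing with $[D']^N\gamma_0$.

$1^\circ$ Choose a test function $\varphi$ such that the smooth function ${}^tC_k\varphi$ is non-zero. After multiplication by a constant, its real part is at least $1$ on some dyadic cube $Q$ of non-negative level. By \eqref{isolate} and the hypothesis,
\[
 |\langle v,{}^tC_k\varphi\rangle|\lesssim\|\lambda\|_{t_k}.
\]
Take $\lambda\ge0$ carried by the subcubes of $Q$. Take all $\tilde\eta_{j\nu}$ equal to one non-negative function with integral $1$ and support in $Q_0$. This gives \eqref{l1} on $Q$, hence on $Q_0$ by dilation. So $t_k$ is summable.

$2^\circ$ By \eqref{TG} we may consider $W$. From \eqref{isolate},
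\begin{equation}\label{Ck}
 \|C_kv\|_{X^{s-d}}\lesssim\|\lambda\|_{t_k}.
\end{equation}
If $C_k$ has order $-\infty$, then $1^\circ$ suffices. Otherwise let its exact order be $d'=d-k+1-\omega$, with principal symbol-kernel $\tilde c^0$. There are $x_0'$, a unit vector $\xi_0'$ and $\zeta\in C_0^\infty(]0,\infty[)$ such that
\[
 \int\zeta(y)\tilde c^0(x_0',y,\xi_0')\,dy\ne0 .
\]
The trace operator $T^0$ with symbol-kernel $[\xi']\zeta([\xi']y_n)$ has order $0$, and all its coefficients vanish. So Theorem~\ref{suff} applies to it on $X^{s-d}$. Let $\chi\in C_0^\infty$ equal $1$ near $(x_0',0)$. Then $S=T^0\chi C_k$ is a pseudo-differential operator of order $d'$ that is non-characteristic at $(x_0',\xi_0')$. By \eqref{Ck},
\begin{equation}\label{micro}
 \|Sv\|_{Y^{t_k-\omega-d'}}\lesssim\|\lambda\|_{t_k}.
\end{equation}

A Euclidean isometry of $\R^m$ takes a smooth atomic sum into another one, with coefficient norm $\lesssim\|\lambda\|_{t_k}$. To see this, assign each moved atom to a nearest lattice point of the same level. This assignment has bounded multiplicity, and the atoms assigned to the subcubes of a dyadic cube come from boundedly many dyadic cubes of the same size. Hence \eqref{micro} holds for every conjugate of $S$ by an isometry, at least after multiplication on the left by a cut-off function.

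Let $\chi_1\in C_0^\infty(\R^m)$ equal $1$ on the supports of the sums $v$ under consideration. The isometries act transitively on the cosphere bundle. So finitely many such conjugates $S_i$ have no common characteristic point over $\supp\chi_1$. A local parametrix of $\sum S_i^*S_i$ then gives
\[
 v=\sum_iS_i'S_iv+\chi_1Rv ,
\]
where the $S_i'$ have order $-d'$ and $R$ has order $-\infty$. The sum is estimated in $Y^{t_k-\omega}$ by (P1) and \eqref{micro}. The last term has norm $\lesssim\|v\|_1\lesssim\|\lambda\|_{t_k}$, by $1^\circ$ and \eqref{l1}. Thus \eqref{synest} holds with $t=t_k$, and $(t_k,\omega)$ is admissible by Proposition~\ref{syn} $3^\circ$.
\end{proof}

\section{Green operators}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a fine partition of unity $1=\sum\chi_i$ on $\overline\Omega$, subordinate to trivialising charts in $\Rp$, and cut-off functions $\tilde\chi_i$ equal to $1$ near $\supp\chi_i$. Each piece $\chi_{i'}\cA\tilde\chi_i$ can be written in the $i$th chart, enlarged by a disjoint second chart if the supports are far apart. There it is a matrix of operators as in Section~3. Order and class are preserved by cut-offs and coordinate changes. So $(*)$ holds for $\cA$ if and only if it holds for all entries of all pieces; when the local decompositions are added, the least $\omega$ is used.

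Let $U_i$ be a compactly supported extension of $\chi_iu$ in the $i$th chart. For small $\varepsilon$, transfer $r^+(\phi_\varepsilon*U_i)$ back to $\overline\Omega$, and let $u_\varepsilon$ be the sum over $i$. Define
\begin{equation}\label{global}
 \cA(u,v)=\lim_{\varepsilon\to0}\cA(u_\varepsilon,v)\quad\text{in }\mathcal D' .
\end{equation}
Under $(*)$ the limit exists and \eqref{map} is bounded. For the first column this follows from Lemmas~\ref{equiv} and~\ref{limit} and Theorem~\ref{suff}, and for the second from Proposition~\ref{pois} and (P1).

Formula \eqref{global} does not refer to the space, so the extensions agree with each other. If $u\in A^s_{p,q}$, then $u_\varepsilon\to u$ in $A^{s'}_{p,q}$ for $s'<s$. As the parameter range in \cite{J1} is open, they also agree with the operators there. This proves $1^\circ$.

Part $2^\circ$ and the necessity in $3^\circ$ follow from Theorem~\ref{nec} applied to the pieces, with Lemma~\ref{equiv} and \eqref{class}. Finally, let $\cA$ have class $r$ with $t_r$ summable. Regarded as an operator of order $d+\omega$ with $\omega$ large, it satisfies $(*)$ with $\cA'=0$. So $1^\circ$ gives the sufficiency in $3^\circ$.
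\end{proof}

\subsection{Fredholm properties}
Let $p_1=\infty$ if $\alpha>1$ and $p_1=\max(1,p)$ otherwise, and put
\[
 \bZ^\sigma=B^{\sigma+1/p_1}_{p_1,\infty}(\overline\Omega)\oplus B^\sigma_{p_1,\infty}(\Gamma).
\]
We use the following from \cite[Thms.~1.1, 1.3 and Sect.~5]{J1} and \cite[Thm.~5.4]{G}. A Green operator of order $d$ and class $k$ is bounded $\bZ^\sigma\to\bZ^{\sigma-d}$ for $\sigma>k-1$. If it is elliptic, it has there a smooth finite dimensional kernel, and a closed range with a smooth finite dimensional complement. It also has a parametrix of order $-d$ and class $k-d$, and the two remainders map $\bZ^\sigma$ and $\bZ^{\sigma-d}$ continuously into $C^\infty$.

From now on $\sigma=s-\frac1p-\sigma_0$, so that $t_k-\sigma_0=\sigma-(k-1)$.

\begin{lem}\label{gain}
One has $\bX^{s}\hookrightarrow\bZ^{\sigma}$. If $t_r$ is summable, then every Green operator $\cA''$ of order $d-1$ and class $r$ is bounded $\bX^s\to\bZ^{\sigma-d+1/2}$.
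\end{lem}

\begin{proof}
Consider the step functions $f_j$ formed from the wavelet coefficients of a compactly supported element of $X^s$ with norm $1$. They satisfy $f_j\lesssim2^{-j(s+\theta-n/p)}$, which gives the embedding for $\alpha>1$. For $\alpha\le1\le p$ it is clear from \eqref{norm}. For $\alpha\le1$ and $p<1$ it follows from the pointwise bound
\begin{equation}\label{point}
 2^{j(\sigma+1)}f_j=(2^{js}f_j)^p\,(2^{j(s+\theta-n/p)}f_j)^{1-p}\lesssim(2^{js}f_j)^p .
\end{equation}
The boundary spaces are treated by \eqref{known} and \eqref{second}.

If $t_r>\sigma_0$, then $\sigma>r-1$, and the second claim follows from the embedding. For the second column of $\cA''$ this argument applies in any case, since it has no class restriction. Let $t_r=\sigma_0$. Then summability implies
\[
 X^s(\overline\Omega)\hookrightarrow B^{r-1+1/p_1}_{p_1,1}(\overline\Omega)\ \text{ if }A=B,\qquad
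 X^s(\overline\Omega)\hookrightarrow F^r_{1,\infty}(\overline\Omega)\ \text{ if }A=F .
\]
This is clear for $p\ge1$. For $p<1$ it is a Sobolev embedding if $\tau=0$, and it follows from \eqref{point} if $\tau>0$, where $q\le p$ in the $B$ case.

For the larger space, the parameters of Definition~\ref{adm} are $\tau=0$, $p\ge1$, $o=1$ and $t_r=0$. So $(t_k,\frac12)$ is admissible for it when $k\le r$. Now apply Theorem~\ref{main} $1^\circ$ on that space, with $\cA''$ regarded as an operator of order $d-\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fred}]
Let $r$ be the exact class of $\cA$; if there is none, take any $r$ with $(t_r,0)$ admissible. By $(*)$, $t_r$ is summable, so $\sigma\ge r-1$. Let $k\le r$ be the largest integer such that $(t_k,0)$ is admissible. Then
\begin{equation}\label{split}
 \cA=\cA'+\cA'',
\end{equation}
where $\cA'$ is elliptic of class $k$, and $\cA''$ has order $d-1$ and class $r$. Indeed, if $k=r$ one takes $\cA''=0$. Otherwise $(*)$ is used for the index $k+1$, where $\omega>0$ is forced, together with the last statement of Lemma~\ref{equiv}.

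Let $\cB$ be a parametrix of $\cA'$ of order $-d$ and class $k-d$. By Theorem~\ref{main} it is bounded $\bX^{s-d}\to\bX^s$. Hence
\[
 \cR=1-\cB\cA=(1-\cB\cA')-\cB\cA'',\qquad
 \cR'=1-\cA\cB=(1-\cA'\cB)-\cA''\cB
\]
are bounded on $\bX^s$ and $\bX^{s-d}$, respectively. The terms in parentheses are smoothing on $\bZ^\sigma$ and $\bZ^{\sigma-d}$, since $\sigma>k-1$.

By Lemma~\ref{gain}, $\cR$ maps $\bX^s$ into $\bZ^{\sigma+1/2}$. It also maps $\bZ^{\sigma'}$ into $\bZ^{\sigma'+1}$ for every $\sigma'>\sigma$. The same holds for $\cR'$, with all indices lowered by $d$. So for each $N$ and all large $J$, the operators $\cR^J$ and $\cR'^J$ are bounded from $\bX^s$ and $\bX^{s-d}$ into $\bZ^N$. Moreover,
\begin{equation}\label{neumann}
 u=\sum_{j<J}\cR^j\cB\cA u+\cR^Ju,\qquad
 f=\cA\cB\sum_{j<J}\cR'^jf+\cR'^Jf .
\end{equation}

For $3^\circ$, use in \eqref{split} the smaller of the two integers $k$ belonging to the two spaces. In the first formula of \eqref{neumann} the sum then lies in $\bX_2^{s_2}$. So does the last term for large $J$, since $\bZ^N\subset\bX_2^{s_2}$ for large $N$. In particular $u$ is smooth when $\cA u$ is, and $1^\circ$ follows.

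For $2^\circ$, take $N$ so large that $\bZ^{N+d}\subset\bX^s$ and $N+d>r-1$. Write $\bZ^N=\cN_0\oplus\cA(\bZ^{N+d})$ with $\cN_0\subset C^\infty$ of finite dimension, and let $\Pi$ be the continuous projection onto $\cN_0$. By \eqref{neumann},
\[
 f-\Pi\cR'^Jf\in\cA(\bX^s)\qquad\text{for all }f\in\bX^{s-d}.
\]
By the regularity just shown, $C^\infty\cap\cA(\bX^s)=\cA(C^\infty)$, and so $\cN_0\cap\cA(\bX^s)=\{0\}$. Therefore the range equals the kernel of the continuous map $\Pi\cR'^J$, and $\cN_0$ is a complement of it. It follows that the natural map
\[
 C^\infty/\cA(C^\infty)\to\bX^{s-d}/\cA(\bX^s)
\]
is bijective. This gives the statement on $\cN$.
\end{proof}

\section{Applications}

For $A=F$ and $\tau=1/p$ one has $\bX^s=F^s_{\infty,q}(\overline\Omega)\oplus B^s_{\infty,\infty}(\Gamma)$. By Corollary~\ref{cor}, the Green operators of class $r$ are all bounded on these spaces exactly when $s>r-1$, for every $q\in\,]0,\infty]$. The elliptic ones are then Fredholm. In particular every $P_\Omega+G$ of order and class $0$ is bounded on $bmo(\overline\Omega)$.

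For the operator $\gamma_0$, Theorem~\ref{main} says that continuity from $X^s$ into $\mathcal D'(\Gamma)$ holds precisely when $s-\frac1p$ is summable. Boundedness into $Y^{s-1/p}$ holds precisely when $(s-\frac1p,0)$ is admissible. So for $p<1$ and $0<\alpha<1$ there is a whole interval, $\sigma_0<s-\frac1p\le\sigma_1$, in which the trace exists but is not bounded into the expected space. For $\tau=0$ this happens only on the borderline.

Finally consider \eqref{model}, with $S$ polyhomogeneous of exact order $-1-\omega$ for an integer $\omega\ge1$. After composing the boundary condition with an invertible elliptic operator of order $2$ on $\Gamma$, it defines an elliptic Green operator of order and class $2$. On the borderline $s=2+\max(\frac1p-1,\frac np-n)$ it is bounded, and hence Fredholm, on $F^s_{p,q}$ if and only if $p\le1$. On $B^s_{p,q}$ this is so if and only if one of the following holds:
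\[
 q\le\min(1,p);\qquad p<q<1\text{ and }\omega\ge m(\tfrac1p-\tfrac1q);\qquad
 p<q=1\text{ and }\omega>m(\tfrac1p-1).
\]
For $p<1$ and $0<\alpha<1$, the problem is Fredholm on $A^{s,\tau}_{p,q}$ even below that line. This is the case for $s=2+\frac np-n-\beta$ whenever $0\le\beta<\min(1,\alpha\sigma_1)$ and $(1-\alpha)\beta<\alpha\omega$.

\end{document}
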